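\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HZ}{H\underline{\Z}}
\newcommand{\MUR}{MU_{\R}}
\newcommand{\BUR}{BU_{\R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hyperreal multiplication]{On the multiplication in the hyperreal dual Steenrod algebra}
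\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill and Hopkins conjectured that the dual Steenrod algebra relative to \(MU^{(\!(G)\!)}\), for \(G=C_{2^n}\), is the homology of the coinduced \(B\BUR\) as an algebra over the coinduced little \((2+\sigma)\)-disks operad. We prove this \(2\)-locally, and we show that a representation \(V\) of \(C_2\) can replace \(2+\sigma\) exactly when \(\dim V\le 3\) and \(\dim V^{C_2}\le 2\). Without localization, the statement holds exactly when \(\dim V\le 1\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(G=C_{2^n}\). The Reduction Theorem of \cite{HHR} exhibits \(\HZ\) as a quotient of \(\Xi_n=N_{C_2}^G\MUR\). Hill and Hopkins used it to compute the relative dual Steenrod algebra
\[
\cA_n=\HZ\otimes_{\Xi_n}\HZ .
\]
Their result \cite[Theorem 1.3, Corollary 4.4]{HH} is an equivalence of \(\HZ\)-modules
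\begin{equation}\label{eq:additive}
\cA_n\simeq \HZ\otimes\bigotimes_{i\ge1}N_{C_2}^G\big(\mathbb S^0\oplus\mathbb S^{i\rho+1}\big).
\end{equation}
The right-hand side also describes
\[
\cB_n=\HZ\otimes\Sigma^\infty_+\Map^{C_2}(G,B\BUR).
\]
Both \(\cA_n\) and \(\cB_n\) are \(G\)-commutative rings, so both are algebras over the coinduced little disks operad \(\Map^{C_2}(G,E_V)\) for every representation \(V\) of \(C_2\). Hill and Hopkins conjectured that they are equivalent as such when \(V=2+\sigma\) \cite[Conjecture 5.15]{HH}. We decide the question for every \(V\) and every \(n\ge1\).

\begin{theorem}\label{thm:local}
After localization at \(2\), the rings \(\cA_n\) and \(\cB_n\) are equivalent as \(\Map^{C_2}(G,E_V)\)-algebras if and only if \(\dim V\le3\) and \(\dim V^{C_2}\le2\).
\end{theorem}

\begin{theorem}\label{thm:integral}
Without localization, \(\cA_n\) and \(\cB_n\) are equivalent as \(\Map^{C_2}(G,E_V)\)-algebras if and only if \(\dim V\le1\).
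\end{theorem}

Thus the conjecture is true \(2\)-locally and false integrally, and the representation \(2+\sigma\) cannot be enlarged. The equivalences we construct are \(\HZ\)-linear. The nonexistence statements do not assume linearity.

The case \(V=1\) already determines all products. Together with Hill's computation of the homology of \(\Map^{C_2}(G,B\BUR)\) (\cite{Hill}, recalled in \cite[Theorem 5.5]{HH}), it gives the following. In \cite[Corollary 5.12]{HH}, the squares of the norm classes were found only modulo decomposables and \(a_\lambda\)-torsion.

\begin{corollary}
There is an isomorphism of \(\underline{RO}\)-graded rings
\[
\pi_{\underline\star}\cA_n\cong N_{C_2}^G\Big(\pi_{\underline\star}\HZ[\bar y_1,\bar y_2,\dots]\big/\big(\bar y_i^2-a_\sigma\bar y_{2i+1}\big)\Big),\qquad |\bar y_i|=i\rho+1 .
\]
\end{corollary}

The closest earlier work is that of Quinn and Zhu \cite{QZ2}. Following Basu--Sagave--Schlichtkrull \cite{BSS}, they write quotients of \(\MUR\) as \(E_\sigma\) Thom spectra over \(B\BUR\), and the case \(V=\sigma\) is essentially contained in their work. The underlying obstruction theory is due to Chadwick--Mandell \cite{CM}, with Real versions by Roytman \cite{Roytman} and Quinn--Zhu \cite{QZ1}. It applies when the relevant delooping of \(\BUR\) has its homology in degrees \(k\rho\). We recall it in Section~\ref{sec:purity}. In Section~\ref{sec:reduction}, we reduce to a problem over \(C_2\), and we treat \(V=1+2\sigma\) and the integral case.

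For \(V=2+\sigma\) and \(V=3\sigma\), the delooping does not have this form. In Section~\ref{sec:splitting}, we instead write the \(2\)-completion of \(\cB_1\) as a tensor product of two algebras, in the spirit of the Basterra--Mandell splitting of \(MU\) \cite{BM}. One factor is cut out of the homology of a Real Wilson space. The other is cut out of the homology of a Real form of the symplectic group, where a parity argument removes the obstructions. That argument takes connective covers of mapping spectra, an idea borrowed from synthetic spectra \cite{BHS,Pstragowski}.

Section~\ref{sec:obstructions} contains the negative results. Lawson \cite{Lawson} studied power operations in \(H\F_2\otimes_{MU}H\F_2\) through the same map of units that we use below. Primary operations handle the integral statement and the case \(\dim V^{C_2}\ge 3\). For \(\dim V\ge4\), we use a secondary operation on the Koszul dual.

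\subsection*{Notation}
We write \(\sigma\) and \(\rho=1+\sigma\) for the sign and regular representations of \(C_2\), \(\gamma\) for a generator of \(G\), and \(N=2^{n-1}\). Objects are \(C_2\)-equivariant unless \(G\) is mentioned. Commutative rings have all norms. We put
\[
\HZ[Z]=\HZ\otimes\Sigma^\infty_+Z,\qquad \cA=i_{C_2}^*\cA_n,\qquad \cB=\HZ[B\BUR].
\]

The symbols \(\pi_*\), \(H_*\) and \(H^*\), with integer grading, refer to underlying objects. Generalized cohomology is reduced. The letters \(Q\) and \(P\) denote indecomposables and primitives, \(Q^s\) is a Dyer--Lashof operation, and \(\vs\) is the homology suspension. The usual generators of \(H_*(BU)\) and \(H_*(BO;\F_2)\) are \(b_i\) and \(a_i\), and \(y_i=\vs b_i\in H_{2i+1}(SU)\).

Finally, \(\cT\) is the set of \(i\ge1\) such that \(i+1\) is not a power of \(2\).

\section{Purity and spectra of units}\label{sec:purity}

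In this section, everything is localized at \(2\).

\subsection{Pure spaces}
The group \(\pi_{m\rho+c}\HZ\) vanishes for \(-3\le c\le-1\). For \(c\ge0\), it is generated by the monomials \(a_\sigma^iu_{2\sigma}^l\) with \(i+4l=c\) and \(i+2l=-m\). Hence
\begin{equation}\label{eq:point}
\pi_{m\rho+c}\HZ=0\quad\text{if}\quad
\begin{cases}
c=-1,\text{ or}\\
c=0\text{ and }m\ne0,\text{ or}\\
c\ge0\text{ and }m\not\equiv c \pmod 2.
\end{cases}
\end{equation}

\begin{definition}
An \(\HZ\)-module is \emph{pure} if it is a finite type sum of modules \(\Sigma^{k\rho}\HZ\) with \(k\geq 0\). A pointed space or spectrum \(X\) is pure if \(\HZ\otimes X\) is. A \emph{polynomial space} is a connected, pure, genuine infinite loop space whose underlying homology is a polynomial algebra.
\end{definition}

By \eqref{eq:point}, underlying homotopy identifies the homotopy category of pure modules with a category of evenly graded free modules. So retracts of pure modules are pure, and an underlying equivalence of pure modules is an equivalence.

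The space \(\BUR\) is polynomial. So are the Real Wilson spaces \(W_k=\Omega^\infty\Sigma^{k\rho}\MUR\) for \(k\ge1\): they are pure by \cite[Theorem 2]{HHW}, and their homology is polynomial by \cite{RW}.

Let \(Z\) be polynomial. The bar spectral sequence shows that \(H_*(BZ)\) is exterior on \(\vs QH_*(Z)\), that \(H^*(B^2Z)\) is polynomial, and that
\begin{equation}\label{eq:double}
\vs^2\colon QH_d(Z)\xrightarrow{\ \cong\ }PH_{d+2}(B^2Z).
\end{equation}
This holds with either \(\Z_{(2)}\) or \(\F_2\) coefficients, and the primitives are a direct summand of the homology.

Lift the polynomial generators to classes \(\bar x\in\pi_{i\rho}\HZ[Z]\). Then \(\HZ\) is the tensor product over \(\HZ[Z]\) of the cofibers of the \(\bar x\). By base change, as in \cite[\S4]{HH}, the module \(\HZ[BZ]\) is free on the square-free monomials in the classes \(\vs\bar x\in\pi_{i\rho+1}\). Taking \(Z=\BUR\) and applying the norm shows that \(\cB_n\) has the form \eqref{eq:additive}.

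\subsection{Maps out of group rings}
Let \(S\) be a connective commutative ring with \(\underline\pi_0S=\underline\Z\), and let \(sl_1S\) be the connected cover of its spectrum of units. Let \(Z\) be a connected infinite loop space. By the recognition principle \cite{GM,Juran}, homotopy classes of \(E_V\)-ring maps \(\Sigma^\infty_+Z\to S\) form the group
\[
(sl_1S)^V(B^VZ);
\]
see \cite{QZ1}. If \(S\) is an \(\HZ\)-algebra, these are the \(E_V\)-\(\HZ\)-algebra maps \(\HZ[Z]\to S\).

Since \(sl_1\HZ=0\), there is a natural map \(\Sigma sl_1S\to sl_1(\HZ\otimes_S\HZ)\), which is \(\vs\) on homotopy. It turns an \(E_{V+1}\)-map \(\Sigma^\infty_+Z\to S\) into an \(E_V\)-map
\[
\HZ[BZ]\to\HZ\otimes_S\HZ ,
\]
which we call its \emph{bar construction}.

In all our examples, \(H_*(Z)\) and \(\pi_*S\) are polynomial or exterior, and a ring map induces a homomorphism \(QH_*(Z)\to Q\pi_*S\) of free modules. Rationally, this is the map induced by \(Z\to\Omega^\infty sl_1S\) on homotopy groups. It is therefore additive in the cohomology class and compatible with the bar construction.

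Following \cite{HM}, call a connective spectrum \(Y\) \emph{strongly even} if its odd slices vanish and its \(2k\)-slice is \(\Sigma^{k\rho}H\underline{\pi_{2k}Y}\). We also require \(\pi_{2k}Y\) to be free of finite rank. The rings \(\MUR\), \(i_{C_2}^*\Xi_n\), and \(\HZ[Z]\) for polynomial \(Z\) are strongly even. If \(S\) is strongly even, then so is \(sl_1S\), with the same slices in positive degrees.

\begin{lemma}[compare \cite{QZ1}]\label{lem:leading}
Let \(X\) be pure, \(Y\) strongly even, and \(j\in\Z\). Then \(Y^{j\rho+1}(X)=0\), and every element of \(H^{2j+2k}(X;\pi_{2k}Y)\) is the leading term of a class in \(Y^{j\rho}(X)\) of slice filtration \(2k\).
\end{lemma}
\begin{proof}
By \eqref{eq:point}, the spectrum of maps from \(X\) to the \(j\rho\)-fold suspension of the \(2k\)-slice has \(\pi_{-1}=0\) and \(\pi_0=H^{2j+2k}(X;\pi_{2k}Y)\). Now climb the slice tower.
\end{proof}

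\begin{corollary}\label{cor:adjust}
Let \(S\) be strongly even and let \(B^{j\rho}Z\) be pure. An \(E_{j\rho}\)-map \(\Sigma^\infty_+Z\to S\) can be altered so that its effect on \(QH_{2k}(Z)\) changes by any homomorphism which factors through
\[
\vs^{2j}\colon QH_{2k}(Z)\to H_{2k+2j}(B^{2j}Z),
\]
with no change in lower degrees. This can be done for all \(k\) in succession.
\end{corollary}
\begin{proof}
Add classes given by Lemma~\ref{lem:leading}. Their filtrations tend to infinity, so the sum converges.
\end{proof}

\begin{lemma}\label{lem:Brho}
If \(Z\) is polynomial, then \(B^\rho Z\) is pure.
\end{lemma}
\begin{proof}
The space \(W_k\) has one generator in degree \(2k\) and none below. By induction on degree, we can choose finite type products \(W\) and \(W'\) of Wilson spaces such that \(W\) and \(W'\times Z\) have the same number of generators in each degree. By \eqref{eq:double} and Corollary~\ref{cor:adjust}, there is an \(E_\rho\)-map \(\HZ[W]\to\HZ[W'\times Z]\) which is an isomorphism on indecomposables, hence an equivalence. Taking \(\rho\)-fold bar constructions of these augmented algebras gives \(\HZ[B^\rho W]\simeq\HZ[B^\rho W'\times B^\rho Z]\). So \(\HZ[B^\rho Z]\) is a retract of a pure module.
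\end{proof}

In particular, \(BSU_\R=B^\rho\BUR\) is polynomial and \(B^{2\rho}\BUR\) is pure.

\subsection{Recognizing equivalences}
The next lemma holds over \(\Z_{(2)}\) and over \(\Z_2\).

\begin{lemma}\label{lem:KS}
Let \(M\) be a sum of \(G\)-equivariant modules \(\HZ\otimes(G_+\otimes_KS^U)\), with only finitely many satisfying \(\dim U^K\le d\) for each \(d\). An endomorphism of \(M\) which is an underlying equivalence is an equivalence. Consequently, a retract of \(M\) with trivial underlying spectrum is zero.
\end{lemma}
\begin{proof}
Suppose first that the sum is finite. The endomorphism ring of each summand acts faithfully on underlying homotopy and is a quotient of the group ring of \(G\), so it is local. A matrix of maps between such summands lies in the Jacobson radical if no entry is an equivalence. Hence the endomorphisms which vanish on underlying homotopy lie in the radical. If \(\phi\) is an underlying equivalence, the Cayley--Hamilton theorem gives a polynomial in \(\phi\) which is inverse to \(\phi\) on underlying homotopy. Thus \(\phi\) is invertible.

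In general, let \(M_d\) be the sum of the summands with \(\dim U\le d\). The composite \(M_d\to M\xrightarrow{\phi}M\to M_d\) is an underlying equivalence, hence an equivalence. The connectivity of the outer maps tends to infinity with \(d\). For the last claim, apply the first to the complementary idempotent.
\end{proof}

\section{Reduction to \texorpdfstring{\(C_2\)}{C2}}\label{sec:reduction}

\subsection{Indecomposables}
Let \(I_i=Q\pi_{2i}\Xi_n\). The K\"unneth spectral sequence shows that \(\pi_*\cA\) is exterior on the groups \(\vs I_i\). An \(E_V\)-map \(f\colon\cB\to\cA\) therefore has invariants \(\lambda_i(f)\in I_i\), defined by
\[
f(y_i)\equiv\vs\lambda_i(f)\quad\text{modulo decomposables}.
\]

Let \(m_i=p\) if \(i+1\) is a power of a prime \(p\), and let \(m_i=1\) otherwise. The Hurewicz map embeds \(I_i\) in
\[
QH_{2i}(\Xi_n)=\Z[\gamma]/\big(\gamma^N-(-1)^i\big)
\]
as the ideal \((m_i,1-\gamma)\) if \(m_i>1\), and as the whole ring otherwise; see \cite[\S5.4]{HHR}. The index is \(m_i\).

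The commutative Thom isomorphism \cite{QZ1} gives two maps of commutative \(\HZ\)-algebras. The first is
\[
\beta\colon\cA\to\HZ\otimes_{\HZ\otimes i^*_{C_2}\Xi_n}\HZ\simeq\cB^{\otimes N},
\]
which is the Hurewicz map on indecomposables. The second, \(\alpha\colon\cB\to\cA\), is the bar construction on
\[
\Sigma^\infty_+\BUR\to\MUR\otimes\MUR\to i_{C_2}^*\Xi_n ,
\]
where the last map is the product of the standard orientation and its translate by \(\gamma\). It has \(\lambda_i(\alpha)=\pm(1-\gamma)\), which generates \(I_i\) when \(i\notin\cT\).

We will need Kochman's formulas \cite{Kochman}. Modulo decomposables,
\begin{equation}\label{eq:Kochman}
Q^{2s}b_k=\tbinom{s-1}{k}b_{k+s},\qquad Q^sa_k=\tbinom{s-1}{k}a_{k+s}
\end{equation}
at \(p=2\), and \(Q^sb_k=\pm\binom{s-1}{k}b_{k+s(p-1)}\) at odd \(p\). These operations commute with \(\vs\). In particular \(Q^{2i+2}y_i=y_{2i+1}\), and this operation is natural for \(E_2\)-maps. So if \(\dim V\ge2\), then
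\begin{equation}\label{eq:doubling}
\lambda_{2i+1}(f)\equiv Q^{2i+2}\lambda_i(f)\pmod 2 .
\end{equation}

\subsection{Norms and completions}

\begin{proposition}\label{prop:norm}
Work either integrally or \(2\)-locally. Suppose that \(f\colon\cB\to\cA\) is an \(E_V\)-\(\HZ\)-algebra map and that \(\lambda_i(f)\) generates \(I_i\) as a \(G\)-module for every \(i\). Then \(\cB_n\simeq\cA_n\) as \(\Map^{C_2}(G,E_V)\)-\(\HZ\)-algebras.
\end{proposition}
\begin{proof}
Restrict \(f\) to \(\Sigma^\infty_+B\BUR\), apply the norm, and compose with the counit \(N_{C_2}^G\cA\to\cA_n\). This is a map of \(\Map^{C_2}(G,E_V)\)-algebras, and its linear extension is a map \(\cB_n\to\cA_n\). It sends the exterior generators \(\gamma^ty_i\), for \(0\le t<N\), to \(\vs\gamma^t\lambda_i(f)\) modulo decomposables. So it is an underlying equivalence.

Both sides have the form \eqref{eq:additive}, so the map is a \(2\)-local equivalence by Lemma~\ref{lem:KS}. After inverting \(2\), the geometric fixed points of an \(\HZ\)-module vanish for all nontrivial subgroups, so it is an equivalence there too.
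\end{proof}

We will use the following observation twice. If a nonequivariant space has torsion free homology and a spectrum has torsion free homotopy, then the Atiyah--Hirzebruch spectral sequence collapses, since it does so rationally.

\begin{lemma}\label{lem:descent}
Let \(\dim V=3\), and let \(\hat f\colon\cB\to\cA^\wedge_2\) be an \(E_V\)-map. Then there is an integral \(E_V\)-map \(f\colon\cB\to\cA\) with \(\lambda_i(f)\equiv\lambda_i(\hat f)\pmod2\) for all \(i\).
\end{lemma}
\begin{proof}
Let \(Y=sl_1\cA\) and \(\hat Y=sl_1\cA^\wedge_2\), and let \(D\) be the cofiber of \(Y\to\hat Y\). Put \(X=B^VB\BUR\). Its underlying space \(X^e=BU\langle6\rangle\) has torsion free homology.

The homotopy groups of \(D\) are those of \(\cA\), in positive degrees, tensored with \(\Z_2/\Z\). So \(2\) is invertible on them and the restriction maps are injective. Hence the transfer \(D^3(X^e)\to D^V(X)\) is onto. By the observation, \(Y^4(X^e)\to\hat Y^4(X^e)\) is injective, so \(\hat Y^3(X^e)\to D^3(X^e)\) is onto as well.

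We can therefore choose \(u\in\hat Y^3(X^e)\) such that \(2\tr(u)\) and \(\hat f\) have the same image in \(D^V(X)\). Take \(f\) to be a lift of \(\hat f-2\tr(u)\) to \(Y^V(X)\).
\end{proof}

\subsection{The unobstructed cases}

\begin{proposition}\label{prop:easy}
The rings \(\cA_n\) and \(\cB_n\) are equivalent \(2\)-locally for \(V=1+2\sigma\), and integrally for \(V=1\) and \(V=\sigma\).
\end{proposition}
\begin{proof}
We first choose integral generators \(g_i\) of \(I_i\). For \(i\notin\cT\), let \(g_i=\lambda_i(\alpha)\). For \(i\in\cT\), write \(i+1=2^a(k+1)\) with \(k\) even, and let
\[
g_i=1+\gamma+\dots+\gamma^{m_k-1}.
\]
Since \(m_k\) is odd, the ideal generated by \(g_i\) contains \(1-\gamma\) and \(m_k\). It is therefore \(I_i\) when \(i\) is even. When \(i\) is odd it also contains \(2\), so it is the whole ring, which is again \(I_i\). We have \(Q^{2i+2}g_i\equiv g_{2i+1}\pmod 2\). For \(i\notin\cT\) this is \eqref{eq:doubling} for \(\alpha\), and for \(i\in\cT\) it follows from \eqref{eq:Kochman} after applying \(\beta\).

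Now localize at \(2\). For even \(i\), the class \(\vs^2b_i\) is a nonzero primitive of \(H_*(BSU;\F_2)\) in a degree congruent to \(2\) modulo \(4\), so it is indecomposable. Hence \(\vs^4b_i\ne0\) modulo \(2\), by \eqref{eq:double}. Start with the map \(\Sigma^\infty_+\BUR\to i_{C_2}^*\Xi_n\) defining \(\alpha\), and apply Corollary~\ref{cor:adjust} with \(j=2\) in the degrees \(2i\) with \(i\) even. The bar construction is then an \(E_{1+2\sigma}\)-map with \(\lambda_i\equiv g_i\pmod 2\) for \(i=1\) and for all even \(i\). By \eqref{eq:doubling}, this holds for all \(i\). Nakayama's lemma and Proposition~\ref{prop:norm} give the first claim.

By Lemma~\ref{lem:descent}, there is an integral \(E_{1+2\sigma}\)-map \(f\) with the same congruences. Regard it as an \(E_V\)-map for \(V=1\) or \(V=\sigma\). The spectral sequence for the nonequivariant group \((sl_1\cA)^1(BSU)\) collapses, and \(\vs y_i\) spans a summand of \(H_*(BSU)\). So that group contains a class \(u\) with \(2\lambda_i(u)=g_i-\lambda_i(f)\) for all \(i\). The group \(C_2\) acts by \((-1)^i\) on both \(y_i\) and \(I_i\), so \(\lambda_i(\tr u)=2\lambda_i(u)\). Apply Proposition~\ref{prop:norm} to \(f+\tr u\).
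\end{proof}

\section{Splitting the homology of \texorpdfstring{\(B\BUR\)}{BBUR}}\label{sec:splitting}

In this section, everything is localized at \(2\), and \(V\) is \(2+\sigma\) or \(3\sigma\).

A finitely generated \(\Z_2\)-module \(U\) with an endomorphism has a Fitting decomposition. The endomorphism is invertible on one summand, denoted \(U^\times\), and topologically nilpotent on the other. The functor \(U\mapsto U^\times\) is exact.

\subsection{The Wilson factor}
Let \(W=\prod_{i\in\cT}W_i\). For each \(i\in\cT\), Lemma~\ref{lem:leading} gives a map \(\Sigma^{i\rho}\MUR\to sl_1\MUR\) sending the bottom class to a polynomial generator. These give maps of commutative rings
\[
\omega\colon\Sigma^\infty_+W\to\MUR,\qquad \phi=\HZ\otimes\omega\colon\HZ[W]\to\HZ[\BUR].
\]
Write \(U_i=QH_{2i}(W;\F_2)\), with \(U_0=0\). The map \(\phi\) sends the bottom class of \(W_i\) to \(b_i\in QH_{2i}(BU;\F_2)\).

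\begin{proposition}\label{prop:wilson}
There is an \(E_{3\rho}\)-endomorphism \(e\) of \(\HZ[W]\) such that \(U_i^\times=0\) for \(i\notin\cT\), and \(\phi\colon U_i^\times\to\F_2\{b_i\}\) is an isomorphism for \(i\in\cT\).
\end{proposition}
\begin{proof}
Use \(\F_2\) coefficients. The Hopf algebras \(H'=H_*(B^2W)\) and \(H''=H_*(B^4W)\) are polynomial with polynomial duals, and any \(E_{3\rho}\)-endomorphism acts on them compatibly with \(\vs^2\). By \cite[\S4]{MM}, for \(H=H'\) or \(H''\) there are natural exact sequences
\begin{equation}\label{eq:MM}
0\to PH_d\to PH_{2d}\to QH_{2d}\to QH_d\to0 .
\end{equation}
The first map is squaring and the last is the Verschiebung. Odd degrees vanish, so induction gives \(\dim(QH_d)^\times=\dim(PH_d)^\times\).

Let \(K_i\subseteq U_i\) be the kernel of \(\vs^6\). Combining \eqref{eq:double} and \eqref{eq:MM} gives natural isomorphisms
\begin{align*}
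K_{2j+1}&\cong U_j, & x&\leftrightarrow y\ \text{ when }\ \vs^2x=(\vs^2y)^2,\\
K_{2j}&\cong QH'_{2j}, & x&\leftrightarrow y\ \text{ when }\ \vs^4x=(\vs^2y)^2 .
\end{align*}
Since \(PH'_{2j}\cong U_{j-1}\), in both cases
\[
\dim K_i^\times=r_{\lfloor(i-1)/2\rfloor},\qquad\text{where } r_i=\dim U_i^\times .
\]

By Corollary~\ref{cor:adjust}, we may prescribe \(e\) on a complement of \(K_i\) for each \(i\) in turn. If \(i=2^k\) with \(k\ge1\), choose a basis of a complement containing the bottom class of \(W_i\). Let \(e\) fix that class and kill the other basis elements. For all other \(i\), let \(e\) kill the complement. Then \(r_i\) equals \(r_{\lfloor(i-1)/2\rfloor}+1\) in the first case and \(r_{\lfloor(i-1)/2\rfloor}\) in the second. By induction, \(r_i=1\) for \(i\in\cT\) and \(r_i=0\) otherwise.

It remains to show, by induction on \(i\in\cT\), that \(\phi(x)\ne0\) for the nonzero \(x\in U_i^\times\). If \(i=2^k\), then \(x\) is the bottom class of \(W_i\). Otherwise \(x\in K_i^\times\), and we let \(y\) correspond to \(x\).

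If \(i=2j+1\), then \(\vs^2\phi(x)=(\vs^2\phi(y))^2\). This is nonzero by induction, since \(H_*(BSU)\) is polynomial.

If \(i=2j\), write \(j=2^am\) with \(m\ge3\) odd. The \(a\)-fold Verschiebung takes \(y\) to the generator of \((QH'_{2m})^\times=\vs^2U_{m-1}^\times\). By induction, \(\phi\) takes this generator to the indecomposable \(\vs^2b_{m-1}\). Hence \(\phi(y)\ne0\) in \(QH_{2j}(BSU)\). As \(j\) is not a power of \(2\), the image of \(\phi(y)\) in \(QH_{2j}(BU)\) is \(b_j\). By \eqref{eq:Kochman}, \(Q^{2j+2}\phi(y)\) is then indecomposable. Therefore
\[
\vs^4\phi(x)=(\vs^2\phi(y))^2=\vs^2Q^{2j+2}\phi(y)\ne0 .\qedhere
\]
\end{proof}

\subsection{The symplectic factor}
Let \(Sp_\R\) be the subgroup \(Sp\subset SU\) with the action of complex conjugation. In quaternionic terms this is conjugation by \(\mathbf j\), and the fixed group is \(U\). Direct sum makes \(BSp_\R\to BSU_\R\) an infinite loop map. It comes from a map of connective spectra
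\[
c\colon bsp_\R\to\Sigma^{2\rho}k\R ,
\]
whose underlying map is the fourfold suspension of \(ko\to ku\). Let
\[
L=\Omega^\rho BSp_\R=\Omega^\sigma Sp_\R .
\]

\begin{lemma}
The space \(L\) is polynomial, with one generator in each degree \(2i\) with \(i\) odd. In these degrees, \(c\colon L\to\BUR\) is an isomorphism on indecomposables.
\end{lemma}
\begin{proof}
Give \(Sp/U=\{J\in Sp: J^2=-1\}\) the involution \(J\mapsto-\bar J\). Sending \(J\) to the loop \(t\mapsto e^{\pi tJ}e^{-\pi t\mathbf i}\) defines an equivariant map \(Sp/U\to\Omega^\sigma Sp_\R\). On underlying spaces and on fixed points, it gives Bott's equivalences \(Sp/U\simeq\Omega Sp\) and \(U/O\simeq\Omega(Sp/U)\) \cite{Bott}. The source is the complex Lagrangian Grassmannian with complex conjugation. Its Schubert cells have the form \(k\rho\), so it is pure by \eqref{eq:point}. The statements about the homology of \(\Omega Sp\) are classical.
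\end{proof}

By Lemma~\ref{lem:Brho}, \(BSp_\R\) is polynomial and \(B^\rho BSp_\R\) is pure. We write \(y_i\), for odd \(i\), for the exterior generators of \(H_*(BL)=H_*(Sp)\). An endomorphism of \(\HZ[BL]\) multiplies \(y_i\) by a scalar \(\mu_i\), modulo decomposables.

\begin{proposition}\label{prop:symplectic}
There is an \(E_V\)-endomorphism \(e'\) of \(\HZ[BL]\) such that \(\mu_i\) is odd exactly when \(i\notin\cT\).
\end{proposition}
\begin{proof}
As in \eqref{eq:doubling}, we always have \(\mu_{2i+1}\equiv\mu_i\pmod 2\). So it suffices to make \(\mu_1\) odd and \(\mu_5,\mu_9,\mu_{13},\dots\) even.

\emph{Step 1: a filtration.}
Apply \(sl_1\) to the simplicial bar construction on \(\HZ[L]\). This gives a simplicial strongly even spectrum \(Y_\bullet\) and a map \(|Y_\bullet|\to sl_1\HZ[BL]\). Let \(\Fil^w\) be the realization of the levelwise \(2w\)th slice cover.

The simplicial module \(\pi_{2w}Y_\bullet\) is the degree \(2w\) part of the bar complex of \(H_*(L)\). Its \(s\)th homotopy group \(\Lambda^s_w\) is free on the products \(y_{i_1}\cdots y_{i_s}\) with \(i_1<\dots<i_s\) and \(i_1+\dots+i_s=w\). All the indices are odd, so for \(w\geq1\),
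\begin{equation}\label{eq:parity}
\Lambda^s_w=0\quad\text{unless } s\ge1 \text{ and } s\equiv w\pmod2 .
\end{equation}

Put \(X=B^VBL\). The first possibly nonzero underlying homotopy group of \(\Fil^w\) is \(\pi_{2w+1}=\Lambda^1_w\). So a class in \((\Fil^w)^V(X)\) has \(\mu_i=0\) for \(i<w\), and its \(\mu_w\) is the value on \(\vs^3y_w\) of its leading term in \(H^{2w+4}(X)\). The connectivity of \(\Fil^w\) tends to infinity, so we may add up such classes, one for each \(w\). It therefore suffices to find, for each \(w\equiv1\pmod4\), a class in \((\Fil^w)^V(X)\) with \(\mu_w\) odd.

\emph{Step 2: connective covers.}
Write \(V=j\rho-d\), so that \((j,d)\) is \((1,-1)\) or \((3,3)\). In the first case, we will write \(X\) as the realization of a simplicial pure space. In the second, we will map \(X\) to the totalization of a cosimplicial pure space. Denote the terms by \(X(m)\) in both cases.

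Let \(Y_l^{w,w'}\) be the section of \(Y_l\) with slices from \(2w\) to \(2w'\). Form
\[
\tau_{\ge0}\map^{C_2}\big(X(m),\Sigma^{j\rho}Y_l^{w,w'}\big).
\]
Realize in \(l\), and then totalize (first case) or realize (second case) in \(m\). Call the result \(M^{w,w'}\). There are compatible maps
\[
M^{w,w'}\to\map^{C_2}\big(X,\Sigma^{j\rho}\Fil^w/\Fil^{w'+1}\big).
\]
By Lemma~\ref{lem:leading}, the mapping spectra above have \(\pi_{-1}=0\) before truncation. So truncation preserves the fiber sequences of the slice tower, and we get fiber sequences
\[
M^{w',w'}\to M^{w,w'}\to M^{w,w'-1}.
\]

Let \(E(k)\) be the totalization, or the realization, of \(\tau_{\ge0}\map^{C_2}(X(m),\Sigma^{k\rho}\HZ)\). The bar complex is chain homotopy equivalent to its homology, so
\begin{equation}\label{eq:layers}
M^{w,w}\simeq\bigoplus_s\Sigma^sE(w+j)\otimes\Lambda^s_w .
\end{equation}
Suppose that \(\pi_{d-1}M^{w',w'}=0\) for all \(w'\). Then every element of \(\pi_dM^{w,w}\) lifts up the tower and gives a class in \((\Fil^w)^V(X)\). In each case we verify this vanishing and exhibit a suitable element.

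\emph{Step 3: \(V=2+\sigma\).}
Here \(X=B^2BSp_\R\). Let \(X(m)=\Omega^\infty(bsp_\R\otimes S^2_m)\), where \(S^2=\Delta^2/\partial\Delta^2\). Each \(X(m)\) is a product of copies of \(BSp_\R\).

Since \(H_*(BSp)\) is polynomial, the homotopy of the simplicial ring \(H_*(X(\bullet))\) is the divided power algebra on \(QH_*(BSp)\), placed in simplicial degree \(2\). It is free, it lies in even simplicial degrees, and its internal degrees are divisible by \(4\). By purity, for \(q\ge0\) we have naturally
\[
\pi_q\map^{C_2}(X(m),\Sigma^{k\rho}\HZ)=\bigoplus_{t\le k}\Hom\big(\tilde H_{2t}(X(m)),\pi_{(t-k)\rho+q}\HZ\big).
\]
Only even \(t\) contribute, so \eqref{eq:point} forces \(q\equiv k\pmod2\). The Bousfield--Kan spectral sequence for \(E(k)\) lies in finitely many cosimplicial degrees, all even. It therefore collapses, and \(\pi_*E(k)\) is concentrated in degrees congruent to \(k\) modulo \(2\).

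By \eqref{eq:parity} and \eqref{eq:layers}, the homotopy of \(M^{w,w}\) lies in degrees congruent to \(s+w+1\), which is odd. So \(\pi_{-2}M^{w,w}=0\), as required.

The term with \(q=0\) in cosimplicial degree \(2\) is \(PH^{2k}(BSp)\). Take \(k=w+1\). The Newton polynomial of degree \(k/2\) in the symplectic Pontryagin classes gives an element of \(\pi_{-2}E(k)\), and hence of \(\pi_{-1}M^{w,w}\). The corresponding class in \(H^{2w+4}(X)\) suspends to this Newton polynomial. So \(\mu_w=\pm(w+1)/2\), which is odd for \(w\equiv1\pmod4\).

\emph{Step 4: \(V=3\sigma\).}
Here \(X=\Omega^\infty\Sigma^{2\sigma}bsp_\R\). The Hopf map \(\eta\colon S^\sigma\to S^0\) vanishes in \(k\R\), because \(\pi_{\rho-1}k\R=0\). So it lifts to a map \(\Sigma^\sigma bsp_\R\to\fib(c)\), which is an underlying equivalence by Wood's theorem \(ko\otimes C\eta\simeq ku\). We obtain a map
\[
X\to\Omega\fib(X'\to X''),\qquad X'=B^\rho BSp_\R,\quad X''=B^\rho BSU_\R ,
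\]
which is also an underlying equivalence. The target is \(\Tot X(\bullet)\), where \(X(\bullet)\) corresponds under Dold--Kan to the complex \(0\to X'\to X''\) of infinite loop spaces in degrees \(0,1,2\). Each \(X(m)\) is a product of copies of the pure spaces \(X'\) and \(X''\), and \(X(0)\) is a point.

Let \(\mathfrak m=\tilde H^*(X(\bullet))\), a simplicial graded ideal. Since \(X(0)\) is a point, \(\pi_iE(k)=0\) for \(i\le0\), \(\pi_1E(k)\) is the degree \(2k\) part of \(\pi_1\mathfrak m\), and \(\pi_2E(k)\) maps onto the degree \(2k\) part of \(\pi_2\mathfrak m\).

The rings \(H^*(X(m))\) are polynomial, so \(\mathfrak m^r/\mathfrak m^{r+1}\) is the \(r\)th symmetric power of the connected simplicial module \(\mathfrak m/\mathfrak m^2\). It therefore has no homotopy below degree \(r\). Hence \(\mathfrak m\to\mathfrak m/\mathfrak m^2\) is bijective on \(\pi_1\) and onto on \(\pi_2\). The normalized complex of \(\mathfrak m/\mathfrak m^2\) is
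\[
0\leftarrow QH^*(X')\leftarrow QH^*(X''),
\]
and \(QH^{2k}(X')=0\) for even \(k\). So for even \(k\) we have \(\pi_1E(k)=0\), and \(\pi_2E(k)\) maps onto \(QH^{2k}(X'')\). By \eqref{eq:parity} and \eqref{eq:layers},
\[
\pi_2M^{w,w}=\pi_1E(w+3)\otimes\Lambda^1_w=0,
\]
as required.

Now let \(w\equiv1\pmod4\) and \(k=w+3\). Lift the Chern class \(c_k\in QH^{2k}(BU\langle6\rangle)\) to \(\pi_2E(k)\), which gives an element of \(\pi_3M^{w,w}\). The corresponding class in \(H^{2k-2}(X)\) restricts on the underlying space \(\Omega^2X''\) to the double suspension of \(c_k\). This has value \(\pm(w+2)!\) on a generator of \(\pi_{2k-2}\). The map \(\pi_{2k}X''\to\pi_{2k-2}X\) is the Wood boundary map \(\pi_{2w}ku\to\pi_{2w-2}ko\). Its image has index \(2\), since \(8\) divides \(2w-2\). Finally, a generator of \(\pi_{2w+1}Sp\cong\pi_{2w+1}SU\) has Hurewicz image \(\pm w!\,y_w\). So, up to a unit,
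\[
\mu_w=\frac{(w+2)!}{2\cdot w!}=\binom{w+2}{2},
\]
which is odd.
\end{proof}

\subsection{Assembling the factors}

\begin{theorem}\label{thm:hard}
For \(V=2+\sigma\) and \(V=3\sigma\), the rings \(\cA_n\) and \(\cB_n\) are \(2\)-locally equivalent as \(\Map^{C_2}(G,E_V)\)-\(\HZ\)-algebras.
\end{theorem}
\begin{proof}
Complete everything at \(2\), and let \(C=\HZ[BL\times BW]\). The bar construction on \(e\) is an \(E_{2+3\sigma}\)-map, hence an \(E_V\)-map. Its tensor product with \(e'\) is an \(E_V\)-endomorphism \(\epsilon\) of \(C\). Let
\[
C^\times=\lim\big(\cdots\xrightarrow{\epsilon}C\xrightarrow{\epsilon}C\big),
\]
a limit of \(E_V\)-algebras. The homotopy groups of \(C\) are finitely generated over \(\Z_2\), so those of \(C^\times\) are their invertible Fitting summands. Thus \(C^\times\) maps by an equivalence to the completed mapping telescope of \(\epsilon\), and so it is a retract of \(C\) as a module.

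By Propositions~\ref{prop:wilson} and \ref{prop:symplectic}, \((Q\pi_{2i+1}C)^\times\) has rank one for every \(i\ge1\). It comes from \(W\) if \(i\in\cT\) and from \(L\) otherwise. Filtering \(\pi_*C\) by powers of the augmentation ideal shows that \(\pi_*C^\times\) is exterior on one generator \(z_i\) in each degree \(2i+1\). The bar constructions on \(c\) and \(\phi\) give a commutative map \(C\to\cB\), which sends \(z_i\) to a unit multiple of \(y_i\) modulo decomposables. So
\[
\pi\colon C^\times\to C\to\cB
\]
is an underlying equivalence.

We claim that \(\pi\) is an equivalence. Choose classes in \(\pi_{i\rho+1}C\) which lift the \(z_i\) modulo decomposables. Multiplying them and projecting to \(C^\times\) gives a module map \(\cB\to C^\times\) which is an underlying equivalence. Its composite with \(\pi\) is an equivalence by Lemma~\ref{lem:KS}. The complement of \(\cB\) in \(C^\times\) is then a retract of \(C\) with trivial underlying spectrum, so it is zero by the same lemma.

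Finally, let \(\pi'\colon C^\times\to C\to\cA\) be given by the product of the commutative maps
\[
\HZ[BL]\xrightarrow{c}\cB\xrightarrow{\alpha}\cA\qquad\text{and}\qquad \HZ[BW]\to\cA_1\to\cA,
\]
where the second is the bar construction on \(\omega\). Put \(\hat f=\pi'\pi^{-1}\). Then \(\lambda_i(\hat f)\) is a unit multiple of \(1-\gamma\) for \(i\notin\cT\), and it is a unit for \(i\in\cT\). In both cases it generates \(I_i\otimes\Z_2\) as a \(G\)-module. Lemma~\ref{lem:descent}, Nakayama's lemma and Proposition~\ref{prop:norm} finish the proof.
\end{proof}

Every \(V\) allowed by Theorem~\ref{thm:local} is contained in \(2+\sigma\), \(1+2\sigma\) or \(3\sigma\). So Proposition~\ref{prop:easy} and Theorem~\ref{thm:hard} prove the existence statements of both main theorems.

\section{Obstructions}\label{sec:obstructions}

\subsection{From an equivalence to an endomorphism}
Suppose that \(\cB_n\simeq\cA_n\) as \(\Map^{C_2}(G,E_V)\)-algebras. Restricting to \(C_2\), and along the diagonal \(E_V\to E_V^N\), gives an \(E_V\)-equivalence \(\cB^{\otimes N}\to\cA\). Replace it by the \(\HZ\)-linear extension of its restriction to \(\Sigma^\infty_+(B\BUR)^N\). This does not change the map on underlying homotopy groups, since they are torsion free and the two maps agree rationally.

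Composing with \(\beta\) gives an \(E_V\)-\(\HZ\)-algebra endomorphism of \(\cB^{\otimes N}\). It acts on the indecomposables of degree \(2i+1\) by an \(N\times N\) matrix \(D_i\), and \(\det D_i\) is a unit multiple of \(m_i\).

\begin{proposition}\label{prop:five}
If \(\dim V\ge2\), there is no integral equivalence.
\end{proposition}
\begin{proof}
At \(p=5\), Kochman's formula gives \(Q^2y_1=\pm y_9\), and this operation is natural for \(E_2\)-maps. Hence \(D_1\equiv D_9\pmod5\). But \(\det D_1=\pm2\) and \(\det D_9=\pm1\).
\end{proof}

This completes the proof of Theorem~\ref{thm:integral}.

Now localize at \(2\). Modulo \(2\), the matrix \(D_1\) is singular and \(D_2\) is invertible. Choose an integer vector \(v\) with \(D_1v\equiv0\) and \(v\not\equiv0\), and choose a coordinate in which \(D_2v\) is odd. These choices give commutative maps \(\cB\to\cB^{\otimes N}\) and \(\cB^{\otimes N}\to\cB\). Composing, we get an \(E_V\)-endomorphism \(g\) of \(\cB\) with
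\begin{equation}\label{eq:bad}
g(y_1)\equiv0,\qquad g(y_2)\equiv y_2\pmod2 .
\end{equation}
We show that this is impossible if \(\dim V^{C_2}\ge3\) or \(\dim V\ge4\).

\subsection{Geometric fixed points}

\begin{proposition}\label{prop:geometric}
If \(\dim V^{C_2}\ge3\), no \(E_V\)-endomorphism of \(\cB\) satisfies \eqref{eq:bad}.
\end{proposition}
\begin{proof}
Take geometric fixed points and base change along \(\Phi^{C_2}\HZ\to H\F_2\). This gives an \(E_3\)-endomorphism \(\bar g\) of \(H\F_2[BBO]\). For \(i=1,2\), the group \(\pi_{i\rho+1}\cB\) is freely generated by \(\vs\bar b_i\), which restricts to \(y_i\) and has geometric fixed points \(\vs a_i\). So \(\bar g(\vs a_1)=0\) and \(\bar g(\vs a_2)=\vs a_2\). By \eqref{eq:Kochman},
\[
Q^4\vs a_1=\vs a_5=(\vs a_2)^2\ne0 .
\]
The operation \(Q^4\) on a class of degree \(2\) is natural for \(E_3\)-maps, which gives a contradiction.
\end{proof}

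\subsection{A secondary operation}

\begin{proposition}\label{prop:secondary}
No nonequivariant \(E_4\)-\(H\F_2\)-algebra endomorphism \(g\) of \(H\F_2[SU]\) has \(g(y_1)=0\) and \(g(y_2)=y_2\).
\end{proposition}
\begin{proof}
Use \(\F_2\) coefficients, and consider the Wood fibration
\[
F=\Omega^\infty\Sigma^7ko\xrightarrow{\ c\ }X=\Omega^\infty\Sigma^7ku\xrightarrow{\ r\ }B=\Omega^\infty\Sigma^9ko .
\]
Let \(\iota\in H^7(X)\) and \(\iota_9\in H^9(B)\) be the fundamental classes, and let \(z=\Sq^2\iota=r^*\iota_9\).

We have \(X=B^4SU\). The dual of the fourfold bar construction on \(H\F_2[SU]\) is the \(E_4\)-algebra \(C^*(X)\) \cite[\S5.2]{Lurie}. So \(g\) induces an \(E_4\)-endomorphism \(g^*\) of \(C^*(X)\). The groups \(H^7(X)\) and \(H^9(X)\) are spanned by \(\iota\) and \(z\), which are dual to \(\vs^4y_1\) and \(\vs^4y_2\). Hence
\[
g^*\iota=0,\qquad g^*z=z .
\]

\emph{Step 1: cohomology.}
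We use two results of Stong \cite{Stong}; see also \cite{Singer}. The ring \(H^*(BO\langle8\rangle)\) is polynomial on the classes \(w_i\) for which \(i-1\) has at least three ones in its binary expansion. The ring \(H^*(BU\langle8\rangle)\) is polynomial on classes which either have even degree or are Steenrod operations on the fundamental class. In both cases, the suspensions of the generators form a simple system of generators for the cohomology of the loop space.

It follows that
\[
H^*(F)=\F_2[x_7,x_{11},x_{13},x_{15},x_{19},\dots],
\]
where the \(x_j\) are pulled back from \(SO\). The formula \(\Sq^ix_j=\binom jix_{i+j}\) in \(H^*(SO)\) gives
\[
\Sq^{13}x_{15}=x_{28}=x_7^4 .
\]

It also follows that \(H^*(X)\) is generated by classes of odd degree and the classes \(\Sq^I\iota\). We have \(\Sq^1\iota=\Sq^3\iota=0\), and the Adem relations give
\[
\Sq^5\iota=0,\qquad \Sq^5z=\Sq^4\Sq^3\iota=0,\qquad \Sq^7z=\Sq^4\Sq^5\iota+\Sq^9\iota=0 .
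\]
So \(H^{14}(X)\) is spanned by \(\iota^2\). The admissible sequences of degree \(21\) and excess less than \(7\) which do not end in \(1\) are \((13,6,2)\) and \((12,6,3)\). So \(H^{28}(X)\) is spanned by decomposables and \(\Sq^{13}H^{15}(X)\).

The space \(B\) is \(8\)-connected and \(F\) is \(6\)-connected. By the Serre spectral sequence, \(r^*\colon H^{16}(B)\to H^{16}(X,F)\) is injective. The class \(\Sq^7\iota_9\) is nonzero and dies in \(H^{16}(X)\). So \(r^*\Sq^7\iota_9\) is the coboundary of the generator \(x_{15}\) of \(H^{15}(F)\), and \(c^*H^{15}(X)=0\).

\emph{Step 2: the operation.}
A differential graded \(E_4\)-algebra has products \(\smile_i\) for \(i\le3\). In the free \(E_4\)-algebra on a cocycle \(u\) of degree \(9\), the class \(\Sq^7u\) is represented by \(u\smile_2u\). The Adem relation \(\Sq^{13}\Sq^7u=0\) holds there \cite[Part III]{CLM}. So we may choose \(\xi\) in the augmentation ideal with
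\[
d\xi=(u\smile_2u)\smile_3(u\smile_2u).
\]
Adjoin a generator \(t\) with \(dt=u\smile_2u\). Then
\[
\Theta=t\smile_2t+t\smile_3dt+\xi
\]
is a cocycle of degree \(28\). Changing \(t\) by a cocycle \(x\) changes \(\Theta\) by \(x\smile_2x+d(x\smile_3t)\).

Thus a class \(u\in H^9\) with \(\Sq^7u=0\), in any \(E_4\)-algebra, determines a coset \(\Theta(u)\) of \(\Sq^{13}H^{15}\) in \(H^{28}\). Adjoining \(t\) is a cofibration, so the coset does not depend on the representing cocycle. It is natural for \(E_4\)-maps.

\emph{Step 3: the contradiction.}
Represent \(z\) by the pullback of a reduced cocycle on \(B\), so that it vanishes on \(F\). Choose \(t\in C^{15}(X)\) with \(dt=z\smile_2z\), and let \(\theta\in\Theta(z)\) be the resulting class. The cocycle \(c^*t\) has coboundary \(r^*\Sq^7\iota_9\) in \(H^{16}(X,F)\), so it represents \(x_{15}\). Therefore
\[
c^*\theta=\Sq^{13}x_{15}=x_7^4 .
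\]
Since \(g^*z=z\), we have \(g^*\theta-\theta\in\Sq^{13}H^{15}(X)\), and this group is killed by \(c^*\). So \(c^*g^*\theta=x_7^4\).

On the other hand, let \(h\colon H^*(X)\to\F_2[x_7]\) be the ring map \(c^*g^*\) followed by setting the other generators to zero. It vanishes in degrees not divisible by \(7\), and also in degrees \(7\) and \(14\), since \(g^*\iota=0\). So it kills the decomposables of degree \(28\). It kills \(\Sq^{13}H^{15}(X)\) too, because \(\Sq^{13}\) on a class of degree \(15\) is an \(E_4\)-operation and \(c^*H^{15}(X)=0\). By Step 1, \(h(\theta)=0\), a contradiction.
\end{proof}

If \(\dim V\ge4\), an endomorphism satisfying \eqref{eq:bad} would give, on underlying spectra and modulo \(2\), a map excluded by Proposition~\ref{prop:secondary}. Together with Proposition~\ref{prop:geometric}, this completes the proof of Theorem~\ref{thm:local}.

\end{document}
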